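\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\BV}{\mathbb{V}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\kb}{\bar\kappa}
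\newcommand{\Ob}{\breve O}
\newcommand{\Fb}{\breve F}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Den}{\mathrm{Den}}
\newcommand{\pDen}{\partial\mathrm{Den}}
\newcommand{\Nor}{\mathrm{Nor}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\LZ}{{}^{\mathbb L}\mathcal Z}
\newcommand{\Lotimes}{\otimes^{\mathbb L}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\supp}{supp}

\title[The local arithmetic Siegel--Weil formula]{A short proof of the local arithmetic Siegel--Weil formula for GSpin Rapoport--Zink spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, purely local proof of the theorem of Li and Zhang that intersection numbers of special divisors on GSpin Rapoport--Zink spaces are central derivatives of local densities. By first raising the rank, we arrange that every cycle in the induction is proper and vertical. The Fourier properties of the two sides then come from a degeneration of the Frobenius equation and from Weil's formula for Gaussians. No case of small rank is assumed, so the identities of Gross--Keating (for odd $p$) and of Terstiege are reproved along the way.
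\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Kudla's arithmetic Siegel--Weil formula \cite{Kud97} predicts that intersection numbers of special divisors on orthogonal Shimura varieties are Fourier coefficients of the central derivative of an Eisenstein series. At an odd prime of good reduction, its nonsingular part comes down to an identity on a GSpin Rapoport--Zink space. For three divisors this identity is due to Gross--Keating \cite{GK93} and Terstiege \cite{Ter11}. Li and Zhang \cite{LZ22b} proved it in general, following their work on the unitary case \cite{LZ22a}, and deduced the semi-global formula from it.

Their method has since been carried to other levels; see for example \cite{HZ26}. X.~Li \cite{Li26} recently gave a global proof, which covers all finite extensions of $\mathbb Q_p$. It relies on the modularity of generating series of special cycles, on the archimedean formula, and on prismatic realizations. The purpose of this paper is to prove the theorem of Li and Zhang, in its original generality, from the basic structure of the Rapoport--Zink space alone.

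\subsection{Local arithmetic Siegel--Weil formula}\label{ss:statement}
Let $p$ be odd and $F=\mathbb Q_p$. Put $\kb=\overline{\BF}_p$, $\Ob=W(\kb)$ and $\Fb=\Ob[1/p]$. Fix a self-dual quadratic $O_F$-lattice $V$ of rank $m=n+1\ge3$, of either discriminant. Write $\BV$ for the quadratic space with the same dimension and determinant as $V_F$ and the opposite Hasse invariant. Let $\CN=\CN(V)$ be the component $\mathrm{RZ}^{(0)}$ of the basic Rapoport--Zink space of $\mathrm{GSpin}(V)$ \cite{HP17,Kim18}. Vectors of $\BV$ are quasi-endomorphisms of the universal $p$-divisible group $\CX$. For $L\subseteq\BV$, the special cycle $\CZ(L)\subseteq\CN$ is the locus where all elements of $L$ are endomorphisms.

Let $L\subseteq\BV$ be a non-degenerate lattice of rank $n$, with basis $x_1,\dots,x_n$. The geometric side of the formula is
\[
\Int(L)=\chi\bigl(\CN,\CO_{\CZ(x_1)}\Lotimes\cdots\Lotimes\CO_{\CZ(x_n)}\bigr).
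\]
We check in \S\ref{s:cycles} that it is finite and depends only on $L$.

For integral lattices $H,N$ of ranks $h\ge r$, the local density is
\[
\Den(H,N)=\lim_{j\to\infty}p^{-j(hr-r(r+1)/2)}\,\#\{\text{linear maps }N/p^jN\to H/p^jH\text{ preserving the forms}\}.
\]
It is $0$ if $N$ is not integral. Let $V_k$ be the orthogonal sum of $V$ and $k$ hyperbolic planes. It is classical that $\Den(V_k,N)$ is given for all $k\ge0$ by a polynomial in $p^{-k}$; see \cite[Appendix]{Kud97} and \cite[\S5.6]{Kit93}. Denote this polynomial by $\Nor(X)$ when $N$ is self-dual of rank $n$. The analytic side $\pDen(L)$ is defined by
\[
\Den(p^{-k},L)=\frac{\Den(V_k,L)}{\Nor(p^{-k})},\qquad \pDen(L)=-\frac{d}{dX}\Big|_{X=1}\Den(X,L).
\]

\begin{theorem}[Li--Zhang]\label{thm:main}
We have $\Int(L)=\pDen(L)$ for every non-degenerate lattice $L\subseteq\BV$ of rank $n$.
\end{theorem}

\subsection{Strategy and novelty of the proof}\label{ss:strategy}
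We keep the guiding idea of \cite{LZ22a,LZ22b}: fix a lattice $M$ of rank $n-1$, let the last vector vary, and combine an induction with an uncertainty principle. The difference is that we use only the following lattices $M$.

\begin{definition}
An integral lattice $M\subseteq\BV$ of rank $n-1$ is \emph{admissible} if the plane $M^\perp$ is anisotropic and there is no injective isometry $M/pM\to V/pV$.
\end{definition}

For $M\subseteq M'\subseteq p^{-1}M$ with $\dim_{\BF_p}M'/M=\ell$, put $\mu(M')=(-1)^\ell p^{\ell(\ell-1)/2}$. If $D$ is a function on lattices of rank $n$ and $M$ is admissible, define the \emph{primitive part}
\begin{equation}\label{eq:prim}
D^\circ_M(x)=\sum_{M\subseteq M'\subseteq p^{-1}M}\mu(M')\,D(M'+\pair x),\qquad x\in\BV\setminus M_F.
\end{equation}
The proof has three steps.
\begin{enumerate}[leftmargin=*]
\item The Fourier transform of $\Int^\circ_M$ is supported on integral vectors (Corollary \ref{cor:geom}). The cycle behind $\Int^\circ_M$ is a combination of projective varieties in characteristic $p$. On each of them the claim follows by degenerating the equation $\Phi v=v$ to $\Phi v=0$, where $\Phi$ is the Frobenius.
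\item The same holds for $\pDen^\circ_M$ (Theorem \ref{thm:ana}). By Witt's theorem this function is an integral of Gaussians over a parameter $b\in F$, and the Fourier transform substitutes $-1/b$ for $b$.
\item These properties and two initial values determine both sides (\S\ref{s:proof}). In small rank there may be no admissible lattices at all. We therefore use the cancellation law to \emph{raise} the rank, after which $L$ has a suitable admissible sublattice.
\end{enumerate}

The proof in \cite{LZ22b} has to handle all $M$, and several of its parts now disappear. There are no horizontal cycles, so we need neither quasi-canonical liftings, nor Breuil modules, nor \cite{GK93}. The plane $M^\perp$ is never isotropic, so we need no classification of invariant distributions. Step (1) replaces the Tate conjecture for Deligne--Lusztig varieties and the computation on the Hilbert--Blumenthal space. Step (2) replaces the Cho--Yamauchi formula, the functional equations of Siegel series, and the weighted counting identities.

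We invoke no result of \cite{LZ22a,LZ22b,Li26}; the facts about $\CN$ that we quote are listed in \S\ref{ss:facts}. Several ideas are borrowed, however. The statement of Theorem \ref{thm:modular} is a form of the local modularity discovered by Li and Zhang, and \S\ref{ss:finite} adapts their arguments with slopes and Tate modules. Inclusion--exclusion for primitive densities is classical, and He, Li, Shi and Yang \cite{HLSY23} applied it to Kr\"amer models. They also avoided the Tate conjecture there, by using translation invariance under vertex lattices; in our setting this would only bound the support by $\val(x)\ge-1$. Lemma \ref{lem:linear} follows Howard \cite{How19}. Lemma \ref{lem:divisor}(ii) is related to the theory of difference divisors \cite{Ter11,Zhu23b}, and Proposition \ref{prop:factor} is close to Zhu's difference formula \cite[Theorem 7.2.1]{Zhu23a}, where the fixed lattice has rank one.

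\subsection{The structure of the paper}
After fixing notation in \S\ref{s:not}, we treat the basic properties of the analytic side in \S\ref{s:den} and of the geometric side in \S\ref{s:cycles}. Step (1) occupies \S\S\ref{s:vert}--\ref{s:geom}, step (2) is \S\ref{s:ana}, and step (3) is \S\ref{s:proof}.

\section{Notations and conventions}\label{s:not}

\subsection{Notations on quadratic lattices}
Bilinear forms are written $(\ ,\ )$. We put $Q(x)=\frac12(x,x)$ and $\val(x)=\val((x,x))$. A vector is \emph{integral} if $\val(x)\ge0$, and $\BV^\circ$ is the set of integral vectors of $\BV$. Lattices are non-degenerate. For a lattice $N$ we write $N^\vee\subseteq N_F$ for its dual and put $\val(N)=\val(\det N)$. If $N$ is integral, $\bar N$ is the quadratic space $N/pN$. The Witt index is denoted by $\ind$. A \emph{vertex lattice} is a lattice $\Lambda$ of full rank with $p\Lambda^\vee\subseteq\Lambda\subseteq\Lambda^\vee$, and its \emph{type} is $\dim\Lambda^\vee/\Lambda$. Given $M\subseteq\BV$, we write $x=x^\flat+x^\perp$ with $x^\flat\in M_F$ and $x^\perp\in M^\perp$.

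Self-dual lattices are classified by rank and determinant, so $\BV$ has no self-dual lattice of full rank. No lattice of rank $n$ in $\BV$ embeds in $V_F$, since the two orthogonal complements would be isometric lines. In an anisotropic space we have
\begin{equation}\label{eq:CS}
2\val\bigl((x,y)\bigr)\ge\val(x)+\val(y),
\end{equation}
because otherwise $(x,y)^2-(x,x)(y,y)$ would be a nonzero square. Finally, for $M\subseteq M''\subseteq p^{-1}M$ the $q$-binomial theorem gives
\begin{equation}\label{eq:mobius}
\sum_{M\subseteq M'\subseteq M''}\mu(M')=\begin{cases}1,&M''=M,\\0,&M''\ne M.\end{cases}
\end{equation}

\subsection{Notations on functions}
Let $\psi$ be a character of $F$ with kernel $O_F$. On a quadratic space $U$ over $F$ we use the self-dual measure and set $\hat f(x)=\int f(y)\psi((x,y))\,dy$. Locally integrable functions are transformed as distributions.

For $b\in F^\times$ put $g_b(x)=\psi(bQ(x))$, and let $bU$ be $U$ with its form multiplied by $b$. Weil's formula \cite{Wei64} states that
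\begin{equation}\label{eq:weil}
\hat g_b=\gamma(bU)\,|b|^{-\dim U/2}\,g_{-1/b}.
\end{equation}
The Weil index $\gamma$ is a character of the Witt group. It is trivial on spaces with a self-dual lattice, and it takes opposite values on two non-isometric spaces with the same dimension and determinant. In particular,
\begin{equation}\label{eq:sign}
\gamma(b\BV)=-\gamma(bV),\qquad \gamma(bV)\gamma(-bV)=1.
\end{equation}
If $H$ is self-dual of rank $h$, pairing \eqref{eq:weil} with $\mathbf 1_H$ gives
\begin{equation}\label{eq:gauss}
\int_Hg_b=\begin{cases}1,&|b|\le1,\\ \gamma(bH)|b|^{-h/2},&|b|\ge1.\end{cases}
\end{equation}

\subsection{Notations on formal schemes}
For a formal scheme $Z$ over $\Ob$, we write $Z^\red$ for the underlying reduced scheme and $K_0'(Z)$ for the Grothendieck group of coherent sheaves. Euler characteristics are alternating sums of $\Ob$-lengths. A \emph{test ring} is a local Artinian $\Ob$-algebra with residue field $\kb$. Ideals of square zero carry the trivial divided powers.

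\section{Local densities of quadratic lattices}\label{s:den}

\subsection{Primitive local densities}
Let $H$ be self-dual of rank $h$, let $N$ be a lattice of rank $r$, and let the lattice $M$ be a direct summand of the module $N$. Define $\Den^M(H,N)$ like $\Den(H,N)$, but counting only the maps that are injective on $M/pM$.

\begin{lemma}\label{lem:incl}
We have $\displaystyle\Den^M(H,N)=\sum_{M\subseteq M'\subseteq p^{-1}M}\mu(M')\,[M':M]^{r+1-h}\,\Den(H,M'+N)$.
\end{lemma}

\begin{proof}
Pulling back the form of $H$ maps $\Hom(N_F,H_F)$ to the space of symmetric forms on $N_F$, and this map is a submersion over the non-degenerate forms. Normalize Haar measures so that $\Hom(N,H)$ and the set of forms integral on $N$ have volume $1$. For a compact open set $\Omega\subseteq\Hom(N_F,H_F)$, the image of the measure on $\Omega$ has a locally constant density near the form of $N$. Call its value there $\delta(\Omega)$.

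By definition $\Den^M(H,N)=\delta(\Omega)$, where $\Omega\subseteq\Hom(N,H)$ consists of the maps injective on $M/pM$. Applying \eqref{eq:mobius} to $M''=p^{-1}M\cap\phi^{-1}(H)$, for each $\phi\in\Hom(N,H)$, gives
\[
\mathbf 1_\Omega=\sum_{M'}\mu(M')\mathbf 1_{\Hom(M'+N,H)}.
\]
Replacing $N$ by $M'+N$ multiplies the two normalized measures by $[M':M]^h$ and $[M':M]^{r+1}$. Hence $\delta(\Hom(M'+N,H))=[M':M]^{r+1-h}\Den(H,M'+N)$.
\end{proof}

For integral $N$, Hensel's lemma gives
\begin{equation}\label{eq:hensel}
\Den^N(H,N)=p^{-hr+r(r+1)/2}\,\#\{\text{injective isometries }\bar N\to\bar H\}.
\end{equation}
Suppose that $N$ is self-dual and $h-r$ is odd. Then the count is $\#\mathrm O(\bar H)/\#\mathrm O_{h-r}(\BF_p)$, whatever the determinant of $N$. So $\Nor(X)$ is well defined and $\Nor(1)\ne0$. Since a lattice $L\subseteq\BV$ of rank $n$ does not embed in $V$, it follows that
\begin{equation}\label{eq:vanish}
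\Den(1,L)=0.
\end{equation}

\subsection{A lemma on quadratic lattices}\label{ss:decomp}
Let $L\subseteq\BV$ be integral of rank $n$. We shall always write
\[
L=L_0\perp L_1,\qquad L_1=\pair{e_1}\perp\dots\perp\pair{e_t},\qquad \BV=L_{0,F}\perp\BV_1,\qquad V\simeq L_0\perp E.
\]
Here $L_0$ and $E$ are self-dual, and the integers $a_i=\val(e_i)$ satisfy $1\le a_1\le\dots\le a_t$. The spaces $\BV_1$ and $E_F$ have the same dimension $t+1$ and the same determinant, but $\BV_1$ has no self-dual lattice. The valuation of a nonzero vector of $L^\perp$ has the parity of $\val(L)$.

\begin{lemma}\label{lem:lattice}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Some $a_i$ is odd. In particular $t\ge1$.
\item We have $\ind\bar E<t$.
\item If $\BV_1$ is isotropic, then $t\ge3$ and $\ind\bar E<t-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If all $a_i$ were even, both $L_F$ and $L^\perp$ would have self-dual lattices. This proves (i). The bound $\ind\bar E\le(t+1)/2$ gives (ii) for $t\ge2$ and (iii) for $t\ge4$. If $t=1$, the plane $\BV_1$ is not hyperbolic, so neither is $\bar E$.

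If $\BV_1$ is isotropic, split off a hyperbolic plane. The remaining space has dimension $t-1$, unit determinant and no self-dual lattice. So $t\ge3$, and for $t=3$ it is a non-hyperbolic plane. Comparing determinants, we then get $\ind\bar E=1$.
\end{proof}

\begin{definition}
We call $L$ \emph{elementary} if $t\le2$ and $a_t=1$.
\end{definition}

\subsection{Cancellation and initial values for $\pDen(L)$}
If $U$ is self-dual, every isometric image of $U/p^jU$ in $(U\perp H)/p^j$ has orthogonal complement isometric to $H/p^jH$. Therefore
\begin{equation}\label{eq:cancel}
\Den(U\perp H,U\perp N)=\Den(U\perp H,U)\,\Den(H,N).
\end{equation}

\begin{lemma}\label{lem:denbase}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Adding an orthogonal vector of norm $1$ to $V$, $\BV$ and $L$ does not change $\pDen(L)$.
\item If $L$ is elementary, then $\pDen(L)=t$.
\end{enumerate}
\end{lemma}

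\begin{proof}
For (i), apply \eqref{eq:cancel} to the numerator and the denominator of $\Den(p^{-k},L)$.

In (ii), the same argument gives $\Den(p^{-k},L)=\Den(E_k,L_1)/\Den(E_k,U)$. Here $E_k$ is the sum of $E$ and $k$ hyperbolic planes, and $U$ is any self-dual lattice of rank $t$. A proper integral overlattice of $L_1$ would be self-dual, which Lemma \ref{lem:lattice}(i) forbids. By Lemma \ref{lem:incl} and \eqref{eq:hensel}, we thus have to compare the numbers of injective isometries from $\bar L_1$ and from $\bar U$ to $\bar E_k$.

If $t=1$, then $\bar E_k$ is non-split of dimension $2k+2$. It has $(p^{k+1}+1)(p^k-1)$ nonzero isotropic vectors, and $(p^{k+1}+1)p^k$ vectors of each nonzero norm. If $t=2$, take $U$ hyperbolic. In both counts the first basis vector goes to a nonzero isotropic vector. The second then has $p(p^{2k}-1)$ possible images for $\bar L_1$, and $p^{2k+1}$ for $\bar U$. In either case $\Den(X,L)=1-X^t$.
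\end{proof}

\section{Special cycles on GSpin Rapoport--Zink spaces}\label{s:cycles}

\subsection{The space $\CN$}\label{ss:facts}
We quote the following foundational facts. Our vertex lattices are the duals of those in \cite{HP17}.

\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{G:crystal} \emph{The crystal} (\cite[Theorem B and \S4]{HP17}, \cite{Kim18}). The formal scheme $\CN$ is locally formally of finite type and formally smooth of relative dimension $n-1$ over $\Ob$. There is a crystal $\bV\subseteq\End(\mathbb D(\CX))$ of rank $m$ with a perfect symmetric form. Its value on $\CN$ has an isotropic line subbundle $\omega=\mathrm{Fil}^1$. Each $x\in\BV$ gives a section $x_\crys$ of the crystal $\bV$ over $\CZ(x)$, and $x\mapsto x_\crys$ is linear and isometric.

\item\label{G:GM} \emph{Grothendieck--Messing theory} (\cite[Proposition 5.16]{MP16}, \cite[Proposition 4.3.2]{AGHMP18}). Let $R\to R_0$ be a surjection of test rings whose kernel has nilpotent divided powers compatible with those on $p$. The lifts of $z\in\CN(R_0)$ to $R$ correspond naturally to the isotropic lines in $\bV_z(R)$ lifting $\omega_z$. If $z\in\CZ(x)$, a lift lies in $\CZ(x)$ exactly when its line is orthogonal to $x_\crys$.

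\item\label{G:points} \emph{Closed points} (\cite[\S5.2 and \S6.2]{HP17}). Let $\Phi=1\otimes\sigma$ be the Frobenius of $\BV\otimes\Fb$. For $z\in\CN(\kb)$, the lattice $\bL_z=\bV_z(\Ob)\subseteq\BV\otimes\Fb$ is self-dual, and
\[
\omega_z^\perp=(\bL_z\cap\Phi^{-1}\bL_z)/p\bL_z.
\]
The set $\{x\in\BV:z\in\CZ(x)\}$ equals $\BV\cap\bL_z$ and is a vertex lattice. (The lattices $\bL_z$ and $\Phi^{-1}\bL_z$ are the stabilizers of the Dieudonn\'e module and of the preimage of its Hodge filtration.)

\item\label{G:vertex} \emph{Projectivity} (\cite[Theorem D]{HP17}). For a vertex lattice $\Lambda$, the scheme $\CZ(\Lambda)^\red$ is projective over $\kb$. It is one point if $\Lambda$ has type $2$.

\item\label{G:generic} \emph{Generic points.} (a) Suppose that $\Spf\kb[[\tau]]\to\CN$ does not factor through $\CN^\red$. At a geometric point over $\kb((\tau))$, the isocrystal of $\bV$ has the form $(V\otimes F',b\sigma)$ with $b\in\mathrm{SO}(V)(F')$, where $F'$ is the fraction field of the Witt ring. It has a nonzero slope. This expresses that $\CN$ uniformizes the completion of a Shimura variety along its supersingular locus \cite[Theorem 7.2.4 and Lemma 4.2.4]{HP17}.

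(b) Let $K/\Fb$ be finite and $z\in\CN(O_K)$. Under the crystalline comparison, $\bV$ corresponds to a lattice $\bV_{\text{\'et}}\subseteq\End(T_p\CX_z)$ isometric to $V$ \cite[Theorem 7.1.6]{Kim18}.

\item\label{G:embed} \emph{Functoriality} (\cite[\S\S3.1--3.2]{LZhu18}). Let $V'=V\perp\pair u$ with $(u,u)=1$, so that $\BV'=\BV\perp Fu$. There is an isomorphism $\CN(V)\simeq\CZ(u)\subseteq\CN(V')$. Under it $\CX'$ restricts to $\CX\times\CX$, with $x\in\BV$ acting by $\pm x$ on the factors. Thus $\CZ(x)$ restricts to $\CZ(x)$.
\end{enumerate}

\subsection{Special divisors}
Let $\CI_x$ be the ideal sheaf of $\CZ(x)$.

\begin{lemma}\label{lem:divisor}
Let $x\in\BV$ be nonzero.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The ideal $\CI_x$ is invertible, and $\CI_x|_{\CZ(x)}\simeq\omega|_{\CZ(x)}$.
\item We have $\CI_{px}+\CI_x^2=p\CI_x+\CI_x^2$.
\end{enumerate}
\end{lemma}

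\begin{proof}
Let $Z'$ be defined by $\CI_x^2$. Evaluate $x_\crys$ on the thickening $\CZ(x)\subseteq Z'$. Pairing with it gives a map $o:\omega|_{Z'}\to\CO_{Z'}$. By \ref{G:GM}, the image of $a\cdot o$ is the ideal of $\CZ(ax)\cap Z'$ for every $a\in O_F$. Taking $a=1$ and $a=p$ proves (ii). It also shows that $\omega$ surjects onto $\CI_x/\CI_x^2$, so $\CI_x$ is locally principal.

For (i) it remains to see that $\CI_x$ is nonzero in the complete local ring at each $z\in\CZ(x)(\kb)$. Otherwise \ref{G:GM}, applied to the rings $\Ob/p^j$, makes $x$ orthogonal to every isotropic line in $\bL_z$ lifting $\omega_z$. Choose isotropic $e,e'\in\bL_z$ with $(e,e')=1$ and $\omega_z=\kb e$. The vectors $e+v-Q(v)e'$, for $v\in p\bL_z$ orthogonal to $e$ and $e'$, generate such lines. They span $\BV\otimes\Fb$ because $m\ge3$, so $x=0$.
\end{proof}

\subsection{Derived special cycles}
Let $M\subseteq\BV$ have basis $x_1,\dots,x_r$. The derived tensor product of the $\CO_{\CZ(x_i)}$ is the Koszul complex $\bigotimes_i[\CI_{x_i}\to\CO_\CN]$. Its homology sheaves are $\CO_{\CZ(M)}$-modules. Let $\LZ(M)\in K_0'(\CZ(M))$ be their alternating sum.

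\begin{lemma}\label{lem:linear}
The class $\LZ(M)$ does not depend on the basis.
\end{lemma}

\begin{proof}
Permutations and multiplication by units are harmless. So it suffices to show that the homology sheaves of $\CO_{\CZ(x)}\Lotimes\CO_{\CZ(y)}$ do not change when $y$ is replaced by $y+ax$ with $a\in O_F$. The ideal $\mathcal J=\CI_x+\CI_y$ does not change. The two sheaves are $\CO_\CN/\mathcal J$ and $\CI_y\otimes\mathcal A$, where $\mathcal A$ is the annihilator of $\mathcal J$ in $\CO_{\CZ(x)}$. As $\mathcal A$ is an $\CO_{\CZ(y)}$-module, Lemma \ref{lem:divisor}(i) gives $\CI_y\otimes\mathcal A\simeq\omega\otimes\mathcal A$.
\end{proof}

\subsection{Finiteness of $\Int(L)$}\label{ss:finite}

\begin{lemma}\label{lem:proper}
Let $M\subseteq\BV$ be a lattice such that $M^\perp$ is anisotropic of dimension at most $2$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The scheme $\CZ(M)^\red$ is a finite union of schemes $\CZ(\Lambda)^\red$ with $\Lambda$ a vertex lattice.
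\item The reduction of $\CZ(M)$ modulo $p$ is a proper scheme over $\kb$.
\item Let $K/\Fb$ be finite and $z\in\CZ(M)(O_K)$. There is an isometry $\iota:M\to V$ such that $z\in\CZ(x/p)$ whenever $\iota(x)\in pV$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \ref{G:points}, we must show that only finitely many vertex lattices $\Lambda$ contain $M$. For $x\in\Lambda$ we have $x^\flat\in M^\vee$ and $\val(x)\ge0$, so $\val(x^\perp)$ is bounded below. Since $M^\perp$ is anisotropic, all these $\Lambda$ lie in one lattice $\Gamma$. Then $p\Gamma^\vee\subseteq\Lambda\subseteq\Gamma$.

(ii) By (i) and \ref{G:vertex}, it suffices to show that the ideal of $\CN^\red$ is nilpotent on $\CZ(M)$ modulo $p$. If it is not, it is nonzero in a one-dimensional integral quotient of some complete local ring. Normalizing gives a map $\Spf\kb[[\tau]]\to\CZ(M)$ to which \ref{G:generic}(a) applies.

The lattice $M$ is fixed by Frobenius in the resulting isocrystal. Its orthogonal complement must therefore be a plane with slopes $\pm\lambda\ne0$. The two slope lines are isotropic. If $e,e'$ are generators with $(e,e')=1$, then $e\wedge e'$ is fixed by Frobenius. Its product with the wedge of a basis of $M$ is a fixed vector of $\bigwedge^mV\otimes F'$, hence lies in $\bigwedge^mV_F$. So $-\det M=\det V=\det\BV$ modulo squares. This makes $M^\perp$ hyperbolic, a contradiction.

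(iii) Let $\iota:M\to\bV_{\text{\'et}}\simeq V$ be the action on the Tate module, as in \ref{G:generic}(b). If $\iota(x)\in pV$, then $x$ kills the generic fiber of $\CX_z[p]$. By flatness it kills $\CX_z[p]$, so $x/p$ is an endomorphism.
\end{proof}

If $L$ has rank $n$, then (ii) says that $\CZ(L)$ is a proper $p$-adic formal scheme, and (iii) says that its generic fiber is empty. Hence $\CZ(L)$ is a proper scheme over some $\Ob/p^j$, and $\Int(L)=\chi(\LZ(L))$ is finite. It is $0$ if $L$ is not integral.

\subsection{Cancellation and initial values for $\Int(L)$}

\begin{lemma}\label{lem:intbase}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Adding an orthogonal vector of norm $1$ to $V$, $\BV$ and $L$ does not change $\Int(L)$.
\item If $L$ is elementary, then $\Int(L)=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{G:embed}, the Koszul complex of $L$ on $\CN(V')$ restricts on $\CZ(u)$ to the Koszul complex of $L$ on $\CN(V)$. This gives (i).

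In (ii), the space $\BV_1$ is anisotropic by Lemma \ref{lem:lattice}(iii). A vertex lattice containing $L$ has the form $L_0\perp\Lambda_1$. Vectors of $\Lambda_1^\vee$ have valuation at least $-1$, so \eqref{eq:CS} shows that $\Lambda_1$ consists of all integral vectors of $\BV_1$. The only such vertex lattice is therefore $\Lambda=L\perp\pair{e_0}$, where $e_0\in L^\perp$ has valuation $2-t$. It has type $2$, so $\CZ(L)^\red$ is one point $z$.

Let $\Lambda_0=L_0$ if $t=1$, and $\Lambda_0=\pair{e_0}\perp L_0$ if $t=2$. This lattice is self-dual of rank $n-1$. Since $\Lambda_{\Ob}$ has colength one in $\bL_z$, it is the preimage of $\omega_z^\perp$ by \ref{G:points}. We may thus choose isotropic vectors $e,e'$ with $(e,e')=1$ such that
\[
\bL_z=\Lambda_{0,\Ob}\perp\pair{e,e'},\qquad \omega_z=\kb e,\qquad \Lambda_{\Ob}=\Lambda_{0,\Ob}\perp\pair{e,pe'}.
\]
If $t=1$, then $L_{\Ob}=L_{0,\Ob}\perp\pair{\alpha e+\beta pe'}$, where $\alpha,\beta$ are units because $a_1=1$. If $t=2$, then $L_{\Ob}=L_{0,\Ob}\perp\pair{e,pe'}$.

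Let $(A,\fkm)$ be the complete local ring of $\CN$ at $z$, and put $J=p\fkm+\fkm^3$. As $p$ is odd, the rules $a^{[2]}=a^2/2$ and $a^{[i]}=0$ for $i\ge3$ define divided powers on $\fkm/J$ compatible with those on $p$. So \ref{G:GM} applies to $A/J\to\kb$, and likewise to all quotients of $A/J$. The tautological point corresponds to the line spanned by
\[
e+v-Q(v)e',\qquad\text{for some }v\in\Lambda_0\otimes\fkm/J.
\]
Take an orthogonal basis of $\Lambda_0$, starting with $e_0$ if $t=2$, and lift the coordinates of $v$ to $v_1,\dots,v_{n-1}\in\fkm$. By \ref{G:GM} for the dual numbers, $\fkm=(p,v_1,\dots,v_{n-1})$.

Let $I\subseteq A$ be the ideal of $\CZ(L)$. Pairing the line with the generators of $L_{\Ob}$ above gives
\[
I+J=I_0,\qquad I_0:=(p,v_1^t,v_2,\dots,v_{n-1}).
\]
Since $J\subseteq\fkm I_0$, Nakayama's lemma gives $I=I_0$. The $n$ equations of $\CZ(L)$ thus form a regular sequence, and $\Int(L)$ is the length $t$ of $A/I_0$.
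\end{proof}

\section{Primitive parts of special cycles}\label{s:vert}

\subsection{The primitive part is vertical}

\begin{proposition}\label{prop:vertical}
If $M$ is admissible, then the class
\[
\LZ(M)^\circ:=\sum_{M\subseteq M'\subseteq p^{-1}M}\mu(M')\,\LZ(M')\in K_0'(\CZ(M))
\]
is a finite $\mathbb Z$-linear combination of classes $[\CO_S]$ of integral closed subschemes $S\subseteq\CZ(M)^\red$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the category of coherent sheaves on $\CZ(M)$ modulo those killed by a power of $p$. The kernel of $K_0'(\CZ(M))\to K_0(\mathcal C)$ is generated by the latter sheaves \cite[Theorem II.6.4]{Weib13}. By Lemma \ref{lem:proper}(ii) and d\'evissage, it is generated by the $[\CO_S]$. So we must show that $\LZ(M)^\circ$ vanishes in $K_0(\mathcal C)$.

Let $\Spf A\subseteq\CN$ be an affine open, meeting $\CZ(M)$ in $\Spf B$. By Lemma \ref{lem:proper}(ii), $B[1/p]$ is an affinoid algebra. Its maximal ideals therefore come from points $z\in\CZ(M)(O_K)$ with $K/\Fb$ finite. Let $\fkp\subseteq A$ be the prime of such a point. Since $p\notin\fkp$, Lemma \ref{lem:divisor}(ii) and Nakayama's lemma give
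\begin{equation}\label{eq:local}
\CI_{px}A_\fkp=\CI_xA_\fkp\qquad\text{whenever }z\in\CZ(x).
\end{equation}

Given $M'$, choose bases $(x_i')$ of $M'$ and $(x_i)$ of $M$ with $x_i\in\{x_i',px_i'\}$. The inclusions $\CI_{x_i}\subseteq\CI_{x_i'}$ define a map from the Koszul complex of $M$ to that of $M'$. If $z\in\CZ(M')$, this map is an isomorphism at $\fkp$ by \eqref{eq:local}. Otherwise its target is acyclic at $\fkp$. In degree $0$ this says that the generic fiber of $\CZ(M')$ is open and closed in that of $\CZ(M)$. Let $\epsilon_{M'}\in\Gamma(\CO_{\CZ(M)})[1/p]$ be the corresponding idempotent. It defines an exact functor on $\mathcal C$. Comparing homology in all degrees and using Lemma \ref{lem:linear}, we get
\[
\LZ(M')=\epsilon_{M'}\cdot\LZ(M)\quad\text{in }K_0(\mathcal C).
\]

Partition the generic fiber into finitely many open and closed pieces according to the value of $M_z=\{x\in p^{-1}M:z\in\CZ(x)\}$. This splits $\mathcal C$ as a product. On each piece, $\LZ(M)^\circ$ equals $\LZ(M)$ multiplied by $\sum_{M\subseteq M'\subseteq M_z}\mu(M')$. As $M$ is admissible, the isometry $\iota$ of Lemma \ref{lem:proper}(iii) is not injective modulo $p$. Hence $M_z\ne M$, and the sum vanishes by \eqref{eq:mobius}.
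\end{proof}

\section{Fourier transform: the geometric side}\label{s:geom}

\subsection{The function $\Int_S$}
Let $S$ be an integral closed subscheme of one of the projective schemes in \ref{G:vertex}. For nonzero $x\in\BV$ put
\[
\Int_S(x)=\chi(\CO_S\Lotimes\CO_{\CZ(x)})=\chi(\CO_S)-\chi(\CI_x|_S).
\]
Let $\Lambda=\{x\in\BV:S\subseteq\CZ(x)\}$. It is integral and contains a vertex lattice, so it is a vertex lattice. By Lemma \ref{lem:divisor}(i),
\begin{equation}\label{eq:IntS}
\Int_S(x)=\begin{cases}\chi(\CO_S)-\chi(\omega|_S),&x\in\Lambda,\\ \chi(\CO_{S\cap\CZ(x)}),&x\notin\Lambda.\end{cases}
\end{equation}
We use the first line to define $\Int_S(0)$. In the second line $S\cap\CZ(x)$ is a Cartier divisor on $S$. It depends only on $x+\Lambda$ and is empty unless $x\in\Lambda^\vee$. Thus $\Int_S$ is a Schwartz function, and we may view it as a function on $W=\Lambda^\vee/\Lambda$. This $\BF_p$-space has the non-degenerate form $\pair{x,y}=p(x,y)\bmod p$.

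Pairing with the sections $x_\crys$ for $x\in\Lambda$ defines a map
\[
\pi:\bV|_S\longrightarrow\Hom(\Lambda,\CO_S)=\Lambda^\vee\otimes\CO_S\longrightarrow W\otimes\CO_S.
\]
By \ref{G:points}, its fiber at a closed point $z$ has Lagrangian image $\bL_z/\Lambda_{\Ob}$, and kernel $\Lambda_{\Ob}/p\bL_z\subseteq\omega_z^\perp$. Since $S$ is reduced, $\CU=\pi(\bV|_S)$ and $\CU'=\pi(\omega^\perp)$ are subbundles of $W\otimes\CO_S$. They satisfy
\begin{equation}\label{eq:bundles}
\pi^{-1}(\CU')=\omega^\perp,\qquad \CU/\CU'\simeq\omega^{-1},\qquad \Phi(\CU'_z)\subseteq\CU_z.
\end{equation}
Here $\Phi$ acts on $W\otimes\kb$ by raising the coordinates in a basis of $W$ to the $p$-th power.

\begin{lemma}\label{lem:Sy}
For $y\in\Lambda^\vee$ with class $\bar y\in W$, the scheme $S\cap\CZ(y)$ is the closed subscheme of $S$ on which $\bar y$ lies in $\CU'$.
\end{lemma}

\begin{proof}
We compare the two conditions at $z\in S(R)$, by induction on the length of the test ring $R$. For $R=\kb$, both say that $y\in\bL_z$. Otherwise let $R_0$ be a quotient of $R$ by a nonzero ideal of square zero. By induction, either condition implies $z|_{R_0}\in\CZ(y)$, so we may assume this. Then $y_\crys\in\bV_z(R)$ is defined. We have $\pi(y_\crys)=\bar y$, because $(y_\crys,x_\crys)=(y,x)$ for $x\in\Lambda$. By \ref{G:GM}, $z$ lies in $\CZ(y)$ if and only if $y_\crys\in\omega^\perp$. By \eqref{eq:bundles}, this means $\bar y\in\CU'$.
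\end{proof}

\subsection{Local modularity}

\begin{theorem}\label{thm:modular}
The Fourier transform of $\Int_S$ is supported on $\BV^\circ$.
\end{theorem}

\begin{proof}
The transform is again a function on $W$. We must show that it vanishes at every $w\in W$ with $\pair{w,w}\ne0$. For this it suffices that
\[
\nu_a=\sum_{y\in W,\ \pair{y,w}=a}\Int_S(y)
\]
be independent of $a\in\BF_p$.

Let $T\to S$ be the total space of $\CU'$, with tautological section $v$. Since $T$ is reduced, \eqref{eq:bundles} shows that $\Phi v$ is a section of $\CU$ on $T$. Let $s$ be the coordinate on $\BA^1$. On $T\times\BA^1$ put $h=\pair{v,w}$ and $h_a=\prod_{a'\in\BF_p\setminus\{a\}}(h-sa')$. Then
\[
\pair{\Phi v-s^{p-1}v,\,w}=h^p-s^{p-1}h=h_a\cdot(h-sa).
\]
In other words,
\[
\sigma_a=(\Phi v-s^{p-1}v,\ h-sa)\quad\text{is a section of}\quad \CE_a=\{(u,\lambda)\in\CU\oplus\CO:\pair{u,w}=h_a\lambda\}.
\]
The anisotropic vector $w$ lies in no Lagrangian subspace, so $\pair{\,\cdot\,,w}:\CU\to\CO$ is surjective. Hence $\CE_a$ is a vector bundle of the same rank as $\CU$.

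On the zero scheme of $\sigma_a$, the coordinates of $v$ satisfy $v_i^p=s^{p-1}v_i$. This scheme is thus finite over $S\times\BA^1$, and proper over $\BA^1$. The Koszul complex of $\sigma_a$ therefore pushes forward to a perfect complex on $\BA^1$. As $T\times\BA^1$ is flat over $\BA^1$, its restrictions to the fibers all have the same Euler characteristic. At $s=0$ the pair $(\CE_a,\sigma_a)$ does not depend on $a$. It remains to show that the Euler characteristic at $s=1$ is $\nu_a$.

The equation $\Phi v=v$ defines the constant scheme $W$. By Lemma \ref{lem:Sy}, the zero scheme at $s=1$ is therefore
\[
\coprod_{y\in W,\ \pair{y,w}=a}S\cap\CZ(y).
\]
Each piece is a section of $T\to S$ over $S$ or over a Cartier divisor of $S$, so it is regularly embedded in $T$. Along such a piece, the Koszul homology is the exterior algebra of the dual of the excess bundle, the quotient of $\CE_a$ by the normal bundle.

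For $y\ne0$ the codimension is the rank of $\CE_a$, so the piece contributes $\chi(\CO_{S\cap\CZ(y)})$. For $y=0$ the piece is the zero section and $a=0$. Near it $h_0$ is a unit, so $(\CE_0,\sigma_0)\simeq(\CU,\Phi v-v)$. The derivative of $\Phi v-v$ is minus the inclusion $\CU'\to\CU$. The excess bundle is thus $\omega^{-1}$, and the contribution is $\chi(\CO_S)-\chi(\omega|_S)$. By \eqref{eq:IntS}, the total is $\nu_a$.
\end{proof}

\begin{corollary}\label{cor:geom}
If $M$ is admissible, then $\Int^\circ_M$ extends to a Schwartz function on $\BV$ whose Fourier transform is supported on $\BV^\circ$.
\end{corollary}

\begin{proof}
For $x\notin M_F$, the scheme $\CZ(M+\pair x)$ is proper over some $\Ob/p^j$. So $\mathcal F\mapsto\chi(\mathcal F\Lotimes\CO_{\CZ(x)})$ is a homomorphism $K_0'(\CZ(M))\to\mathbb Z$. It sends $\LZ(M)^\circ$ to $\Int_M^\circ(x)$ and $[\CO_S]$ to $\Int_S(x)$. Now apply Proposition \ref{prop:vertical}, Lemma \ref{lem:proper}(i) and Theorem \ref{thm:modular}.
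\end{proof}

\begin{remark}
As a check, let $\Lambda$ have type $4$ and let $S=\CZ(\Lambda)^\red\simeq\mathbb P^1$. Each nonzero isotropic $y\in W$ contributes $1$, so $\nu_0=\nu_1$ reads $\Int_S(0)+p^2-1=p^2-p$. This agrees with the value $1-p$ computed in \cite{LZ22b}.
\end{remark}

\section{Fourier transform: the analytic side}\label{s:ana}

\subsection{An integral formula}
Fix an admissible lattice $M$. Let $dy$ be the Haar measure of mass $1$ on $M$, and define
\[
\theta_b(x)=\mathbf 1_{M^\vee}(x^\flat)\int_Mg_b(x+y)\,dy,\qquad
c(b)=\begin{cases}1,&|b|\le1,\\ \gamma(-bV)\,|b|^{m/2-2},&|b|\ge1.\end{cases}
\]
For $j\in\mathbb Z$ and $x\in\BV\setminus M_F$ put
\[
d_j(x)=\int_{|b|=p^j}c(b)\theta_b(x)\,db,\qquad d(X,x)=\sum_{j\in\mathbb Z}d_j(x)X^{\max(j,0)}.
\]

\begin{lemma}\label{lem:d}
For each $x$, the series $d(X,x)$ is a polynomial in $X$. The function $d=d(1,\cdot)$ is locally integrable on $\BV$, and $\hat d=-d$.
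\end{lemma}

\begin{proof}
Each $d_j$ is bounded, and $|d_j|\le p^j$ for $j\le0$. Let $|b|\ge1$ be so large that $g_{-1/b}=1$ on $M^\vee$. The Fourier transform of $\mathbf 1_{x^\flat+M}$ on $M_F$ is supported on $M^\vee$, so \eqref{eq:weil} gives
\[
c(b)\theta_b(x)=\vol(M)^{-1}\mathbf 1_M(x^\flat)\,\gamma(-bV)\gamma(bM)\,|b|^{-1}\psi(bQ(x^\perp)).
\]
Thus $|d_j|\le\vol(M)^{-1}$ for $j\ge j_0$, where $j_0$ depends only on $M$. The Weil indices depend only on the square class of $b$. Averaging over $b(1+pO_F)$ therefore shows that $d_j(x)=0$ if $j\ge j_0$ and $j>\val(x^\perp)+1$. This proves the first claim. It also bounds $\sum_j|d_j(x)|$ by a constant times $1+\max(0,\val(x^\perp))$, which is locally integrable. Hence $d=\sum_jd_j$ as distributions.

The function $\theta_b$ is obtained from $g_b$ by two commuting operations: averaging over translations by $M$, and multiplying by $\int_M\psi((x,y))\,dy$. The Fourier transform interchanges them. So \eqref{eq:weil} gives $\hat\theta_b=\gamma(b\BV)|b|^{-m/2}\theta_{-1/b}$. Substituting $-1/b$ for $b$, we obtain
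\[
\hat d_{-j}=\int_{|b|=p^{j}}c(-1/b)\,\gamma(-b\BV)\,|b|^{m/2-2}\,\theta_b\,db.
\]
By \eqref{eq:sign}, the coefficient of $\theta_b$ is $-c(b)$, both for $|b|\ge1$ and for $|b|\le1$. Thus $\hat d_{-j}=-d_j$, and we sum over $j$.
\end{proof}

\begin{proposition}\label{prop:factor}
For $k\ge n-1$ and $x\notin M_F$, we have
\[
\Den^M(V_k,M+\pair x)=\Den^M(V_k,M)\cdot d(p^{-k},x).
\]
\end{proposition}

\begin{proof}
Both sides vanish unless $x^\flat\in M^\vee$, so assume this. By Witt's theorem over $\mathbb Z/p^j$ \cite[\S4]{Kne02}, the isometries $\iota:M/p^jM\to V_k/p^jV_k$ that are injective modulo $p$ form one orbit under the orthogonal group. The left side is therefore $\Den^M(V_k,M)\lim_jp^{jn}\rho_j$. Here $\rho_j$ is, for any one such $\iota$, the probability that $v\in V_k$ satisfies
\[
(v,\iota y')\equiv(x,y')\ \text{ for all }y'\in M,\qquad Q(v)\equiv Q(x)\pmod{p^j}.
\]

We choose $\iota$ as follows. Put $M^*=\Hom(M,O_F)$, and give $M\oplus M^*$ the form $Q(y+\lambda)=Q(y)+\lambda(y)$. This lattice is self-dual with Lagrangian $M^*$, so it is a sum of $n-1$ hyperbolic planes. Hence $V_k\simeq(M\oplus M^*)\perp H$, where $H=V_{k-n+1}$ has rank $2k+4-m$. Let $\iota$ be the inclusion of $M$.

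Write $v=-y+\lambda+h$ with $y\in M$, $\lambda\in M^*$ and $h\in H$. The linear congruences say that $\lambda\equiv(x+y,\,\cdot\,)$, which has probability $p^{-j(n-1)}$ for each $(y,h)$. When they hold,
\[
Q(v)\equiv Q(y)-(x+y,y)+Q(h)=Q(x)-Q(x+y)+Q(h).
\]
So $p^{jn}\rho_j$ is $p^j$ times the probability that $Q(x+y)\equiv Q(h)$ modulo $p^j$. By Fourier inversion on $F$,
\[
p^{jn}\rho_j=\int_{|b|\le p^j}\theta_b(x)\Bigl(\int_Hg_{-b}\Bigr)db.
\]
By \eqref{eq:gauss}, the inner integral is $c(b)\max(1,|b|)^{-k}$. Now let $j\to\infty$.
\end{proof}

\subsection{The Fourier transform of $\pDen^\circ_M$}

\begin{theorem}\label{thm:ana}
If $M$ is admissible, then $\pDen^\circ_M$ is locally integrable on $\BV$ and its Fourier transform is supported on $\BV^\circ$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:incl}, there is a polynomial $P$ with $P(p^{-k})=\Den^M(V_k,M)$ for all $k\ge0$. Since $M$ is admissible, \eqref{eq:hensel} gives $P(1)=0$. Lemma \ref{lem:incl} and Proposition \ref{prop:factor} yield the identity of polynomials
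\[
\Nor(X)\sum_{M'}\mu(M')X^{2\dim M'/M}\Den(X,M'+\pair x)=P(X)\,d(X,x).
\]
Differentiating at $X=1$ and using \eqref{eq:vanish}, we find
\[
\pDen^\circ_M=-\frac{P'(1)}{\Nor(1)}\,d.
\]
By Lemma \ref{lem:d}, the Fourier transform of $\pDen^\circ_M$ is $-\pDen^\circ_M$. This function vanishes outside $\BV^\circ$.
\end{proof}

\section{The uncertainty principle and the proof of the main theorem}\label{s:proof}

\subsection{The uncertainty principle}

\begin{lemma}\label{lem:UP}
Let $f$ be locally integrable on $\BV$ with $\supp\hat f\subseteq\BV^\circ$. Suppose that some $w\notin\BV^\circ$ satisfies $(w,x)\in O_F$ whenever $f(x)\ne0$. Then $f=0$ almost everywhere.
\end{lemma}

\begin{proof}
The distribution $\hat f$ is invariant under translation by $\pm w$. If $v$ were in its support, then $v$, $v+w$ and $v-w$ would all be integral. This contradicts $2Q(w)=Q(v+w)+Q(v-w)-2Q(v)$.
\end{proof}

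\subsection{Existence of admissible sublattices}
We use the notation of \S\ref{ss:decomp}, and put $e_i^*=e_i/(e_i,e_i)\in L^\vee$.

\begin{lemma}\label{lem:choice}
Let $L\subseteq\BV$ be integral of rank $n$ and not elementary. Assume that $L_0$ has rank at least $3$. Then there are an admissible direct summand $M$ of the module $L$ and a vector $w\notin\BV^\circ$ with the following property: if $M+\pair x$ is integral of rank $n$ and $\val(M+\pair x)\ge\val(L)$, then $(w,x)\in O_F$.
\end{lemma}

\begin{proof}
We take $M=L\cap\xi^\perp$ for a suitable $\xi\in L^\vee\setminus pL^\vee$ with $(\xi,\xi)\ne0$. Then $M^\perp=F\xi\perp L^\perp$, which is anisotropic unless $(\xi,\xi)$ lies in one particular square class. Write $L=M+\pair{x_0}$ with $(x_0,\xi)=1$, so that $x_0^\perp=\xi/(\xi,\xi)$. Since $\val(M+\pair x)=\val(M)+\val(x^\perp)$, the inequality in the statement says that
\begin{equation}\label{eq:ineq}
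\val(x^\perp)\ge-\val(\xi).
\end{equation}
If $M$ is admissible and $\val(\xi)<0$, then $w=\xi$ has the required property by \eqref{eq:CS}. This is our choice of $w$ in the first two cases below.

\smallskip
\emph{Case 1: $\BV_1$ is isotropic.} Here $t\ge3$. The non-integral vectors of $L_1^\vee$ have norms in at least two square classes. Indeed, if $a_1\not\equiv a_2\pmod 2$, we may take $e_1^*$ and $e_2^*$. Otherwise the form on $\pair{e_1^*,p^{(a_2-a_1)/2}e_2^*}$ is $p^{-a_1}$ times a self-dual binary form, and such a form represents all units.

So we can choose $\xi\in L_1^\vee$ with $\val(\xi)<0$ and $M^\perp$ anisotropic. Dividing by a power of $p$, we arrange that $\xi\notin pL^\vee$. Then $\bar M$ is the sum of $\bar L_0$ and a radical of dimension $t-1$. By Witt cancellation, an injective isometry $\bar M\to\bar V$ would force $\ind\bar E\ge t-1$, contrary to Lemma \ref{lem:lattice}(iii).

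\smallskip
\emph{Case 2: $\BV_1$ is anisotropic and $a_t\ge3$.} Since $L_0$ has rank at least $3$, we can write $L_0=L_0'\perp\pair{e,e'}$ with $e,e'$ isotropic and $(e,e')=1$. Take
\[
\xi=e+pe_t^*.
\]
Then $\val(\xi)=2-a_t<0$. The plane $M^\perp$ is isometric to $Fe_t\perp L^\perp\subseteq\BV_1$, so it is anisotropic. The space $\bar M$ is the orthogonal complement of $\bar e$ in $\bar L$, hence the sum of $\bar L_0'$ and a radical of dimension $t+1$. The complement of $\bar L_0'$ in $\bar V$ has Witt index $\ind\bar E+1$, which is less than $t+1$ by Lemma \ref{lem:lattice}(ii). So $M$ is admissible.

\smallskip
\emph{Case 3: $\BV_1$ is anisotropic and $a_t\le2$.} If $a_t=1$, the form on $L_1$ is $p$ times an anisotropic self-dual form. Then $t\le2$ and $L$ is elementary, which we have excluded. So $a_t=2$. By Lemma \ref{lem:lattice}(i), we have $a_1=1$ and $t\ge2$.

Take $\xi\in L_0$ of unit norm; both square classes of units are available. Then $M=(L_0\cap\xi^\perp)\perp L_1$. It is admissible provided that
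\[
F\xi\perp L^\perp\text{ is anisotropic}\qquad\text{and}\qquad\ind(\bar E\perp\pair{\bar\xi})<t.
\]
If $t\ge3$, the second condition holds because $(t+2)/2<t$, and we choose the class of $(\xi,\xi)$ to satisfy the first. If $t=2$, the first condition holds because $\val(L)=3$ is odd, and we choose the class that makes the four-dimensional space $\bar E\perp\pair{\bar\xi}$ non-split.

Put $w=e_1^*$, which has valuation $-1$. Let $x$ be as in the statement. Its component in $(L_0\cap\xi^\perp)_F$ pairs integrally with the self-dual lattice $L_0\cap\xi^\perp$, so it is integral. By \eqref{eq:ineq}, $x^\perp$ is integral too. Since $x$ is integral, so is its remaining component $x_1\in L_{1,F}$. As $L_{1,F}$ is anisotropic, \eqref{eq:CS} gives $(w,x)=(w,x_1)\in O_F$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
Put $D=\Int-\pDen$. It vanishes on non-integral lattices. By Lemmas \ref{lem:denbase}(i) and \ref{lem:intbase}(i), we can increase $n$ without changing $D(L)$ or $\val(L)$. So it suffices to prove, for each fixed $V$, that $D(L)=0$ for all integral $L$ with $\val(L)\le n-3$. We argue by induction on $\val(L)$.

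If $L$ is elementary, then $D(L)=0$ by Lemmas \ref{lem:denbase}(ii) and \ref{lem:intbase}(ii). Otherwise, since $L_0$ has rank $n-t\ge n-\val(L)\ge3$, we may take $M$ and $w$ as in Lemma \ref{lem:choice}. Let $f=D^\circ_M$. By Corollary \ref{cor:geom} and Theorem \ref{thm:ana}, $f$ is locally integrable and $\supp\hat f\subseteq\BV^\circ$. It is locally constant on $\BV\setminus M_F$, because $\Int^\circ_M$ is a Schwartz function and the isometry class of $M'+\pair x$ is locally constant in $x$.

Suppose that $f(x)\ne0$. Then some term of \eqref{eq:prim} is nonzero, so $M+\pair x$ is integral. By the induction hypothesis, $\val(M+\pair x)\ge\val(L)$. Hence $(w,x)\in O_F$. Lemma \ref{lem:UP} now shows that $f$ vanishes on $\BV\setminus M_F$.

Finally, write $L=M+\pair{x_0}$. In the sum defining $f(x_0)$, the terms with $M'\ne M$ vanish by the induction hypothesis. Therefore $D(L)=f(x_0)=0$. \qed

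\begin{thebibliography}{AGHMP18}

\bibitem[AGHMP18]{AGHMP18} F.~Andreatta, E.~Goren, B.~Howard and K.~Madapusi Pera, \emph{Faltings heights of abelian varieties with complex multiplication}, Ann. of Math. (2) \textbf{187} (2018), 391--531.

\bibitem[GK93]{GK93} B.~Gross and K.~Keating, \emph{On the intersection of modular correspondences}, Invent. Math. \textbf{112} (1993), 225--245.

\bibitem[HLSY23]{HLSY23} Q.~He, C.~Li, Y.~Shi and T.~Yang, \emph{A proof of the Kudla--Rapoport conjecture for Kr\"amer models}, Invent. Math. \textbf{234} (2023), 721--817.

\bibitem[HZ26]{HZ26} Q.~He and B.~Zhu, \emph{Kudla--Rapoport conjecture for the product of Drinfeld spaces}, arXiv:2612.03101.

\bibitem[How19]{How19} B.~Howard, \emph{Linear invariance of intersections on unitary Rapoport--Zink spaces}, Forum Math. \textbf{31} (2019), 1265--1281.

\bibitem[HP17]{HP17} B.~Howard and G.~Pappas, \emph{Rapoport--Zink spaces for spinor groups}, Compos. Math. \textbf{153} (2017), 1050--1118.

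\bibitem[Kim18]{Kim18} W.~Kim, \emph{Rapoport--Zink spaces of Hodge type}, Forum Math. Sigma \textbf{6} (2018), e8.

\bibitem[Kit93]{Kit93} Y.~Kitaoka, \emph{Arithmetic of quadratic forms}, Cambridge Tracts in Mathematics 106, Cambridge University Press, 1993.

\bibitem[Kne02]{Kne02} M.~Kneser, \emph{Quadratische Formen}, Springer, 2002.

\bibitem[Kud97]{Kud97} S.~Kudla, \emph{Central derivatives of Eisenstein series and height pairings}, Ann. of Math. (2) \textbf{146} (1997), 545--646.

\bibitem[LZ22a]{LZ22a} C.~Li and W.~Zhang, \emph{Kudla--Rapoport cycles and derivatives of local densities}, J. Amer. Math. Soc. \textbf{35} (2022), 705--797.

\bibitem[LZ22b]{LZ22b} C.~Li and W.~Zhang, \emph{On the arithmetic Siegel--Weil formula for GSpin Shimura varieties}, Invent. Math. \textbf{228} (2022), 1353--1460.

\bibitem[LZhu18]{LZhu18} C.~Li and Y.~Zhu, \emph{Arithmetic intersection on GSpin Rapoport--Zink spaces}, Compos. Math. \textbf{154} (2018), 1407--1440.

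\bibitem[Li26]{Li26} X.~Li, \emph{On the arithmetic Siegel--Weil formula for orthogonal Shimura varieties over a general totally real field}, arXiv:2610.31173.

\bibitem[MP16]{MP16} K.~Madapusi Pera, \emph{Integral canonical models for Spin Shimura varieties}, Compos. Math. \textbf{152} (2016), 769--824.

\bibitem[Ter11]{Ter11} U.~Terstiege, \emph{Intersections of arithmetic Hirzebruch--Zagier cycles}, Math. Ann. \textbf{349} (2011), 161--213.

\bibitem[Weib13]{Weib13} C.~Weibel, \emph{The $K$-book}, Graduate Studies in Mathematics 145, American Mathematical Society, 2013.

\bibitem[Wei64]{Wei64} A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\bibitem[Zhu23a]{Zhu23a} B.~Zhu, \emph{Arithmetic Siegel--Weil formula on $\mathcal X_0(N)$}, arXiv:2304.10696.

\bibitem[Zhu23b]{Zhu23b} B.~Zhu, \emph{The regularity of difference divisors}, arXiv:2307.05239.

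\end{thebibliography}

\end{document}
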